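\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Lam}{\Lambda}
\newcommand{\ze}{\zeta}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Torus Quotients with Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in arbitrary dimension, the finite groups that act on a complex torus without translations and with non-empty finite fixed locus. They are the $p$-groups, the Frobenius complements, and one further series for each Fermat prime. All of them occur for volume preserving actions on abelian varieties, and the fundamental groups of the quotients are exactly the finite $p$-groups. In dimension three, we remove the Gorenstein hypothesis from the fine classification of Glei\ss ner and Kotonski: there are $50$ homeomorphism classes of quotients, which form $67$ families.
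\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic action of a finite group $G$ on an $n$-dimensional complex torus $T$ will be called \emph{good} if no non-trivial element acts as a translation and the set of points with non-trivial stabilizer is finite and non-empty. For $n\geq2$, the quotient $X=T/G$ is then singular, with isolated singularities.

Good actions on abelian threefolds which preserve the volume form give rise to the Calabi-Yau threefolds of type $\mathrm{III}_0$. Oguiso and Sakurai \cite{OS} showed that $G$ is then $\ZZ_3$, $\ZZ_7$, $\ZZ_3^2$ or the Heisenberg group $\He(3)$. Glei\ss ner and Kotonski \cite[Theorem~1.1]{GK22} proved that there are eight quotients, with fundamental groups $1$, $\ZZ_3$ and $\ZZ_3^2$. In \cite{GK25}, they extended this to rigid three-dimensional quotients with canonical singularities and found $15$ homeomorphism and $21$ biholomorphism classes, some of which go back to \cite{BG}. In higher dimension, Gachet \cite{Gachet} studied quotients having a Calabi-Yau resolution; see also \cite{Zhang} for quotients by fixed-point-free groups.

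We drop all assumptions on the volume form, on rigidity and on the type of the isolated singularities. The groups and the fundamental groups can then be described in all dimensions at once, and in dimension three we obtain the full fine classification.

The \emph{Frobenius complements} are the finite groups having a complex representation that is free outside the origin. They were classified by Zassenhaus, Vincent and Wolf, see \cite{Wolf}. We need one more class of groups.

\begin{definition}\label{def:Fermat}
A finite group is of \emph{Fermat type} if, for some prime $r=2^k+1\geq3$, it can be written as $E\gen wS$, where
\begin{itemize}
\item $E$ is a normal extraspecial subgroup of order $2^{2k+1}$,
\item $w$ has order $r$ and $C_E(w)=Z(E)$,
\item $S$ is a cyclic or generalized quaternion $2$-group which normalizes $\gen w$, and $S\cap E=Z(E)$.
\end{itemize}
\end{definition}

Examples are the central product $\ZZ_4\circ\SL(2,\FF_3)$ and the group $2_-^{1+4}\rtimes\ZZ_5$. Neither is a Frobenius complement.

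\begin{theo}\label{theo:groups}
For a non-trivial finite group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has a good action on a complex torus;
\item[(b)] $G$ has a good action on an abelian variety which preserves the volume form;
\item[(c)] $G$ is a $p$-group, a Frobenius complement, or a group of Fermat type.
\end{itemize}
\end{theo}

\begin{theo}\label{theo:pi1}
Let $X=T/G$ be the quotient by a good action. If $X$ is not simply connected, then $G$ and $\pi_1(X)$ are finite $p$-groups for the same prime $p$. Every finite $p$-group is the fundamental group of the quotient of an abelian variety by a good, volume preserving action. A volume preserving example of dimension $n$ whose fundamental group is a non-trivial $p$-group exists if and only if
\[
p\text{ is odd},\ \ (p-1)\mid 2n,\ \ 2n\geq p(p-1),\qquad\text{or}\qquad p=2,\ \ n\text{ is even},\ \ n\geq4 .
\]
\end{theo}

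In particular, the appearance of $3$-groups in \cite{GK22} is the lowest-dimensional instance of a general phenomenon.

By a \emph{family} of quotients we mean a connected component of the space of biholomorphism classes, see Remark~\ref{rem:families}. A rigid family consists of a single variety.

\begin{theo}\label{theo:dim3}
Exactly $17$ groups have a good action on a three-dimensional complex torus. The quotients form $50$ homeomorphism classes and $67$ families, $33$ of which are rigid. They are distributed as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|l|}\hline
$G$ & homeom.\ classes & families & rigid & Proposition\\ \hline\hline
$\ZZ_2$ & $1$ & $1$ & $0$ & \ref{prop:cyclic}\\
each of $\ZZ_3,\ZZ_4,\ZZ_6$ & $1$ & $2$ & $1$ & \ref{prop:cyclic}\\
each of $\ZZ_7,\ZZ_9,\ZZ_{14},\ZZ_{18}$ & $1$ & $2$ & $2$ & \ref{prop:cyclic}\\ \hline
$\ZZ_3^2$ & $6$ & $13$ & $11$ & \ref{prop:3groups}\\
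$\ZZ_3^3$ & $2$ & $3$ & $3$ & \ref{prop:3groups}\\
$\He(3)$ & $2$ & $2$ & $2$ & \ref{prop:3groups}\\
$\ZZ_9\rtimes\ZZ_3$ & $1$ & $1$ & $1$ & \ref{prop:3groups}\\ \hline
$\ZZ_2^2$ & $2$ & $2$ & $0$ & \ref{prop:I-II}\\
$\ZZ_2\times\ZZ_4$ & $8$ & $10$ & $2$ & \ref{prop:I-II}, \ref{prop:III}\\
$\ZZ_2^3$ & $14$ & $14$ & $0$ & \ref{prop:IV}\\
$\ZZ_2^2\times\ZZ_4$ & $3$ & $3$ & $3$ & \ref{prop:V}\\
$\ZZ_2^2\rtimes\ZZ_4$ & $4$ & $4$ & $0$ & \ref{prop:VI}\\ \hline
\end{tabular}
\end{center}
\end{theo}

The four rows of non-cyclic $3$-groups are deduced from the computer aided results of \cite{GK22,GK25}. All other rows are derived by hand, with normal forms for the actions. We do not attempt a fine classification for $n\geq 4$.

Section~\ref{sec:prelim} contains a fixed point criterion and some facts on coprime actions. In Section~\ref{sec:groups}, we show that only the listed groups can occur. This uses the odd order theorem, but not the classification of finite simple groups. The actions are constructed in Section~\ref{sec:construct}. Section~\ref{sec:fine} treats dimension three, where we follow the crystallographic approach of \cite{GK22}. The proofs of the three theorems are completed in Section~\ref{sec:proof}.

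\medskip
\textbf{Notation.} We write $T=V/\Lam$ and $\Phi(g)(x)=\rho(g)x+\tau(g)$. Here $\rho$ is the analytic representation and $\tau\colon G\to T$ is a $1$-cocycle. The space of vectors fixed by $\rho(H)$ is $V^H$. The largest normal $p$-subgroup of $G$ is $O_p(G)$, the Fitting subgroup is $F(G)$, and $\ZZ_d$ is the cyclic group of order $d$. Standard facts on finite groups are taken from \cite{Asch,Gor,Isaacs}.

\section{Preliminaries and Background}\label{sec:prelim}

If $V^g=0$, then $\Phi(g)$ has a non-empty finite set of fixed points. Otherwise, its fixed set is empty or infinite. We call $g\neq1$ \emph{singular} if $V^g=0$, and \emph{free} if it has no fixed point on $T$. Thus, an action with faithful $\rho$ is good if and only if there is a singular element and every element of prime order is singular or free. In that case, non-trivial powers of singular elements are singular.

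In this section and the next, we fix a good action of $G$. A subgroup is called \emph{spherical} if all its non-trivial elements are singular. It suffices to check this for elements of prime order, hence for Sylow subgroups. Any subgroup with a fixed point on $T$ is spherical. A spherical group is a Frobenius complement. Its abelian subgroups are cyclic, and its Sylow subgroups are cyclic or generalized quaternion. A singular involution has linear part $-\id$, so it is unique and central in $G$.

\begin{lemma}\label{le:fix}
Let $R\leq G$ be an $\ell$-subgroup with $V^R=0$. Then every subgroup $L\leq N_G(R)$ of order prime to $\ell$ is spherical.
\end{lemma}

\begin{proof}
Let $H=RL$. We have $H^1(H,T)\simeq H^2(H,\Lam)$ and
\[
H^2(H,\Lam)\otimes\ZZ[1/\ell]\simeq H^2\bigl(H/R,\Lam[1/\ell]^R\bigr)=0 .
\]
So the class of $\tau|_H$ is killed by a power of $\ell$. Its restriction to $L$ is also killed by $|L|$ and therefore vanishes. This means that $L$ has a fixed point.
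\end{proof}

The next lemma collects classical arguments of Hall--Higman type \cite{HH}.

\begin{lemma}\label{le:HH}
Let $x$ be an element of prime order $r$ acting on a $q$-group $E$, where $q\neq r$.
\begin{enumerate}
\item Let $E$ be abelian, and let $W$ be an $E\gen x$-module over a field of characteristic different from $q$, faithful for $E$. If $1+x+\dots+x^{r-1}$ kills $W$, then $x$ centralizes $E$.
\item Let $E$ be extraspecial of order $q^{2k+1}$ with $C_E(x)=Z(E)$. Let $W$ be an irreducible complex $E\gen x$-module on which $Z(E)$ acts non-trivially. Then $\dim W=q^k$, and the multiplicities of the $r$-th roots of unity as eigenvalues of $x$ are all equal, except for one which differs from the others by $\pm1$.
\item In the situation of \textup{(2)}, suppose that $q=2$ and $r=2^k+1$. Then $U=E/Z(E)$ is an irreducible $\FF_2\gen x$-module, and every $2$-group of automorphisms of $E$ commuting with $x$ is trivial.
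\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend scalars and decompose $W$ into weight spaces of $E$. If $x$ acts non-trivially on $E$, some weight has an orbit of length $r$. Then $1+x+\dots+x^{r-1}$ is injective on its weight space.

(2) There is only one irreducible representation of $E$ with a given non-trivial central character, and it has degree $q^k$. As $\gen x$ is cyclic, it is the restriction of $W$. The lines spanned by the cosets of $Z(E)$ decompose $\End(W)$, and $\gen x$ permutes them freely, apart from the scalars. So the multiplicities $m_j$ satisfy $\sum m_j^2=1+(q^{2k}-1)/r$, that is,
\[
\sum_{j<l}(m_j-m_l)^2=r-1 .
\]
If the smallest value is taken $a$ times, then $0<a<r$ and the left side is at least $a(r-a)\geq r-1$. Equality gives the assertion.

(3) The order of $2$ modulo $r$ is $2k$, so $U$ is irreducible. A $2$-group commuting with $x$ has a non-zero $x$-invariant space of fixed vectors in $U$, hence acts trivially on $U$. Automorphisms of $E$ which are trivial on $U$ are inner. They form a copy of $U$, in which $x$ fixes only the identity.
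\end{proof}

\begin{lemma}\label{le:coprime}
Let $x\in G$ be singular of prime order $r$, and let $Q\leq G$ be a $q$-subgroup normalized by $x$, where $q\neq r$. Then $C_Q(x)$ is spherical. If $E:=[Q,x]$ is non-trivial, then $q=2$, $r=2^k+1$ for some $k\geq 1$, and $E$ is extraspecial of order $2^{2k+1}$. Moreover, $C_E(x)=Z(E)$ is then generated by a singular involution.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{le:fix}. Since $1+x+\dots+x^{r-1}$ kills $V$, Lemma~\ref{le:HH}(1) shows that $x$ centralizes every characteristic abelian subgroup of $E=[E,x]$. By \cite[(24.7)]{Asch}, this implies that $E$ is special with $Z(E)=C_E(x)$. This center is spherical, hence cyclic, so $E$ is extraspecial, say of order $q^{2k+1}$.

Apply Lemma~\ref{le:HH}(2) to an irreducible $E\gen x$-submodule of $V$. The eigenvalue $1$ has multiplicity zero and $q^k>1$, so $q^k=r-1$. It follows that $r$ is odd and $q=2$.
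\end{proof}

\section{Classification of the Groups}\label{sec:groups}

\subsection{The Case without a Singular Involution}

\begin{prop}\label{prop:odd}
If $G$ has no singular involution, then $G$ is a $p$-group or spherical.
\end{prop}

\begin{proof}
Under this assumption, Lemma~\ref{le:coprime} reads as follows.
\begin{itemize}
\item[$(*)$] If a singular element of prime order $r$ normalizes a $q$-subgroup, $q\neq r$, then it centralizes it, and the $q$-subgroup is spherical.
\end{itemize}

\emph{Step 1: the proposition holds if $G$ is solvable.} Suppose that $|G|$ is not a prime power. Let $x$ be singular of prime order $p$, let $P=O_p(G)$, and let $A$ be a minimal normal subgroup of $G/P$. It is an abelian $q$-group with $q\neq p$.

Let $W$ be the direct sum of the composition factors of the $G$-module $\Lam/p\Lam$. The group $P$ acts trivially on $W$. An element of order prime to $p$ which is trivial on $W$ is trivial on $\Lam/p\Lam$, hence on $\Lam$. So $G/P$ acts faithfully on $W$. As $1+x+\dots+x^{p-1}$ kills $\Lam$, Lemma~\ref{le:HH}(1) shows that the image of $x$ centralizes $A$.

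Choose $y$ of order $q$ in the preimage of $A$. It normalizes the $p$-group $P\gen x$, so it is singular by Lemma~\ref{le:fix}. By $(*)$, it centralizes $P$. Since $F(G)$ contains its own centralizer, we get $F(G)\neq P$. Thus $O_\ell(G)\neq1$ for some prime $\ell\neq p$. By $(*)$ applied to $x$, this group is spherical. By Lemma~\ref{le:fix}, so are all subgroups of $G$ of order prime to $\ell$.

Now repeat the argument with an element of order $\ell$ of $O_\ell(G)$ in place of $x$. We find a prime $\ell'\neq\ell$ such that all subgroups of order prime to $\ell'$ are spherical. Hence all Sylow subgroups are spherical, and so is $G$.

\emph{Step 2: $G$ is solvable.} We use induction on $|G|$ and may assume that $G$ is not cyclic. Let $M$ be a maximal subgroup containing a singular element. By induction and Step~1, $M$ is a $p$-group or spherical. In both cases $|M|$ is odd. By a theorem of Thompson \cite[Theorem~10.3.2]{Gor}, a finite group with a nilpotent maximal subgroup of odd order is solvable. So we may assume that $M$ is spherical.

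Then all Sylow subgroups of $M$ are cyclic, and $M=A\rtimes B$ with cyclic groups $A,B$ of coprime orders. By $(*)$, the elements of prime order in $B$ are central in $M$. Therefore every subgroup of prime order is normal in $M$. Let $r$ be the smallest prime dividing $|M|$, let $R$ be a Sylow $r$-subgroup of $M$, and let $C\leq R$ have order $r$.

We claim that $C$ normalizes a Sylow $2$-subgroup of $G$, or is normalized by one. This is clear if $N_G(C)=G$. Otherwise $N_G(R)\leq N_G(C)=M$. Then $R$ is a Sylow subgroup of $G$, and $N_G(R)=C_G(R)$ by the choice of $r$. By Burnside's transfer theorem, $G$ has a normal $r$-complement, and by coprime action $C$ normalizes one of its Sylow $2$-subgroups.

By $(*)$ or Lemma~\ref{le:fix}, the Sylow $2$-subgroups of $G$ are spherical, hence trivial. So $G$ is solvable by the odd order theorem \cite{FT}.
\end{proof}

\subsection{The Case with a Singular Involution}

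\begin{prop}\label{prop:even}
Suppose that $G$ has a singular involution $z$ and is neither a $2$-group nor spherical. Then $G=E\gen wS$ is of Fermat type, with $Z(E)=\gen z$ and with $\gen w$ and $S$ spherical.
\end{prop}

\begin{proof}
Since $z$ is central, all subgroups of odd order are spherical by Lemma~\ref{le:fix}. Let $w$ be any element of odd prime order $r$. By the same lemma, the $2$-subgroups of $N_G(\gen w)$ are spherical.

As $G$ is not spherical, there is an involution $t\neq z$. We have just seen that $t$ inverts no element of odd prime order. By a consequence of Baer's theorem \cite[Theorem~2.13]{Isaacs}, such an involution lies in $Q:=O_2(G)$. In particular, $w$ does not centralize $Q$. By Lemma~\ref{le:coprime}, we have $r=2^k+1$, and $E=[Q,w]$ is extraspecial of order $2^{2k+1}$. The group $D=C_Q(w)$ is cyclic or generalized quaternion. By coprime action $Q=ED$, and by Lemma~\ref{le:HH}(3) this is a central product with $E\cap D=\gen z$.

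We show that $r$ is the only odd prime dividing $|G|$. The largest degree of an irreducible character of $Q$ is $r-1$ if $D$ is cyclic, and $2(r-1)$ otherwise. Suppose that $r<r'$ both occur, with corresponding data $w',E',D'$. Then $r'-1=2(r-1)$, the group $D$ is generalized quaternion, and $D'$ is cyclic. The exponent $k$ of a Fermat prime is a power of two, so $r=3$ and $r'=5$. Now $D'=Z(Q)=Z(D)$ has order two. Hence $Q=E'$ has order $32$, and $E$ and $D$ are both quaternion of order $8$. But their central product has $18$ non-central involutions, so $w'$ centralizes one of them. This contradicts $C_{E'}(w')=Z(E')$.

A Sylow $r$-subgroup containing $w$ is cyclic. It acts faithfully on $E/Z(E)$ and commutes with $w$. By Schur's lemma, its order divides $2^{2k}-1=r(r-2)$, so it equals $\gen w$. Thus $|G|=2^ar$, and $G$ is solvable by Burnside's theorem. Since $O_2(G/Q)=1$, the subgroup $Q\gen w$ is normal in $G$. So is the subgroup $E\gen w$ generated by its elements of order $r$, and so is $E$.

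The Frattini argument gives $G=E\,N_G(\gen w)=E\gen wS$, where $S$ is a Sylow $2$-subgroup of $N_G(\gen w)$. It is spherical, and $S\cap E=C_E(w)=\gen z$.
\end{proof}

\section{Construction of the Actions}\label{sec:construct}

We adapt the method by which Auslander and Kuranishi \cite{AK} realized all finite groups as holonomy groups of flat manifolds.

\begin{rem}\label{rem:induce}
Let $H\leq G$ act on an abelian variety $B$. Then $G$ acts by $(gf)(u)=f(ug)$ on the \emph{coinduced} abelian variety
\[
\{f\colon G\to B\mid f(hu)=h(f(u))\text{ for all }h\in H,\ u\in G\}\simeq B^{[G:H]} .
\]
Evaluation at $1$ is $H$-equivariant, so free elements of $H$ remain free. If all conjugates of $g$ lie in $H$ and are singular on $B$, then $g$ preserves the factors and is singular. In a product of $G$-tori, an element is free if it is free on one factor, and singular if it is singular on all factors.
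\end{rem}

For a prime $p$, fix an abelian variety $B_p$ with an automorphism $\ze$ satisfying $1+\ze+\dots+\ze^{p-1}=0$. For odd $p$, we take one of dimension $(p-1)/2$ with complex multiplication by $\ZZ[\ze_p]$. For $p=2$, we take an elliptic curve. In both cases $\ze$ has a non-zero fixed point, which has order $p$.

\begin{prop}\label{prop:pgroups}
Let $G$ be a $p$-group and $c$ a central element of order $p$. Then $G$ has a good action on an abelian variety whose singular elements of order $p$ are the generators of $\gen c$.
\end{prop}

\begin{proof}
Let $c$ act on $B_p$ by $\ze$ and coinduce to $G$. This action has faithful linear part. For each $y\notin\gen c$ of order $p$, extend the action on $B_p$ to $\gen c\times\gen y$ by letting $y$ translate by a non-zero fixed point of $\ze$, and coinduce again. The product of all these abelian varieties has the required properties.
\end{proof}

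Groups of Fermat type need a special lattice. We use the Barnes--Wall lattices in their description as tensor powers, cf.~\cite{NRS}.

\begin{prop}\label{prop:Fermat}
Every group $G=E\gen wS$ of Fermat type has a good action on an abelian variety.
\end{prop}

\begin{proof}
Write $Z(E)=\gen z$, $U=E/\gen z$ and $D=C_S(w)$.

\emph{Step 1: the involutions.} By Lemma~\ref{le:HH}(3), $D$ centralizes $E$. The quotient $G/ED$ is $\gen w\rtimes S/D$, with faithful action of $S/D$. If an involution $t$ lay outside $ED$, it would invert $w$ in this quotient. Then $t$ and $wtw^{-1}$ would generate a dihedral group of order divisible by $r$. So a conjugate of $t$ would lie in $N_G(\gen w)=\gen wS$, whose only involution is $z$. This is impossible. Hence every involution $t\neq z$ has the form $t=ed$, with $e\in E\setminus\gen z$, $d\in D$ and $d^2\in\gen z$.

\emph{Step 2: the linear part.} Let $W=(\QQ(i)^2)^{\otimes k}$. Let $\Pi\leq\GL(W)$ be generated by $i\cdot\id$ and by the matrices
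\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
acting on the individual factors. This group is the central product of $\gen i$ with either extraspecial group of order $2^{2k+1}$. We may therefore assume that $\Pi=\gen iE$, and then $\Pi/\gen i=U$.

The representation of $E$ on $W$ is absolutely irreducible and its character is $w$-invariant. So the action of $w$ on $E$ is conjugation by some $A\in\GL(W)$, and $A^r=\lambda$ is a scalar. From $\det(A)^r=\lambda^{r-1}$ we see that $\lambda$ is an $r$-th power in $\QQ(i)$. After rescaling, $A^r=\id$, and we identify $w$ with $A$. Its determinant is an $r$-th root of unity in $\QQ(i)$, hence equals $1$. By Lemma~\ref{le:HH}(2), the eigenvalues of $w$ are all $r$-th roots of unity but one. The determinant shows that the missing one is $1$.

\emph{Step 3: the lattice.} Let $L=\{(a,b)\in\ZZ[i]^2\mid a\equiv b \bmod (1+i)\}$. The two matrices above preserve $L$ and act trivially on $L/(1+i)L$. Since $w$ normalizes $\Pi$, the lattice $\Lam=\sum_jw^j(L^{\otimes k})$ is invariant under $\Pi\gen w$ and satisfies
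\[
(g-1)\Lam\subset(1+i)\Lam\qquad\text{for all }g\in\Pi .
\]
Let $B=\CC^{2^k}/\Lam\simeq(\CC/\ZZ[i])^{2^k}$, and let $B[1+i]$ be the kernel of $1+i$. On this $\FF_2$-vector space, $\Pi$ acts trivially and $w$ has characteristic polynomial $(X^r-1)/(X-1)$. So it contains every non-trivial irreducible $\FF_2\gen w$-module, and there is a $w$-equivariant embedding $\varphi\colon U\to B[1+i]$. Each such embedding defines an action of $\Pi\gen w$ on $B$ by the cocycle
\[
\tau(gw^j)=\varphi(\bar g),\qquad g\in\Pi .
\]

\emph{Step 4: a given non-scalar involution $t\in\Pi$ is free for some $\varphi$.} The map $\pi_t=(1+t)/(1+i)$ is an endomorphism of $B$, and it kills $(1-t)B$. So if $t$ has a fixed point, then $\pi_t$ kills $v:=\varphi(\bar t)\neq0$.

Suppose that $t$ has a fixed point for each of the embeddings $w^j\varphi$. Then $\pi_{t'}v=0$ for all $t'=w^{-j}tw^j$. The classes of these $t'$ span $U$, so one of them satisfies $tt'=-t't$. But then
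\[
\pi_t\pi_{t'}-\pi_{t'}\pi_t=\frac{tt'-t't}{2i}=-i\,tt'
\]
is an automorphism of $B$ which kills $v$, a contradiction.

\emph{Step 5: conclusion.} Let $t=ed\neq z$ be an involution of $G$. Embed $H=E\gen w\gen d$ into $\Pi\gen w$, sending $d$ to $i$ if $d$ has order four. By Step~4, $H$ acts on $B$ in such a way that $t$ is free and has non-trivial linear part. The element $z$ and all elements of order $r$ of $G$ lie in $E\gen w$ and are singular on $B$.

Coinduce these actions to $G$, together with the linear action of $E\gen w$ on $B$, and take the product. Every element of prime order is then singular or free, and none acts as a translation.
\end{proof}

\section{Fine Classification in Dimension Three}\label{sec:fine}

From now until the end of this section, $n=3$ and the action is good.

\begin{rem}\label{rem:families}
Let $\Gamma$ be the crystallographic group formed by the lifts of the elements of $G$ to $V$. By \cite[Proposition~3.6]{GK22}, two quotients are homeomorphic if and only if their groups $\Gamma$ are conjugate by a real affine map. They are biholomorphic if and only if this map can be chosen complex affine.

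So the biholomorphism classes within a homeomorphism class are the points of $\mathcal J/N$. Here $\mathcal J$ is the space of $G$-invariant complex structures on the real vector space $V$, and $N$ is the affine normalizer of $\Gamma$. A \emph{family} is a connected component of $\mathcal J/N$. It is \emph{rigid} if it comes from an isolated point of $\mathcal J$, that is, if $\rho$ and $\bar\rho$ have no common constituent.

The space $\mathcal J$ consists of the square roots of $-1$ in the commuting algebra of $\rho(G)$. A factor $M_{2m}(\RR)$ of this algebra contributes two components, distinguished by the orientation of $\RR^{2m}$. A factor $M_m(\CC)$ contributes $m+1$ components, distinguished by the signature, i.e., by the multiplicities of the eigenvalues $\pm i$.
\end{rem}

\subsection{Cyclic Groups and $3$-Groups}

\begin{prop}\label{prop:cyclic}
The group $G$ is cyclic, a $2$-group or a $3$-group. The cyclic groups contribute the first three rows of the table in Theorem~\ref{theo:dim3}.
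\end{prop}

\begin{proof}
In the situation of Proposition~\ref{prop:even}, all irreducible $E$-submodules of $V$ have even dimension. So $G$ is a $p$-group or spherical. A singular element of order $d$ makes $\Lam$ a $\ZZ[\ze_d]$-module, which forces
\[
d\in\{2,3,4,6,7,9,14,18\}.
\]
In particular $p\in\{2,3,7\}$. A $7$-subgroup of $\GL(6,\ZZ)$ is cyclic by Minkowski's bound, and a cyclic $p$-group with a singular element is spherical.

Let $G$ be spherical. If $\rho$ has a one-dimensional constituent, this constituent is faithful and $G$ is cyclic. The same argument applies to the Sylow $2$-subgroups, so in any case all Sylow subgroups are cyclic. Thus $G=A\rtimes B$ with cyclic groups of coprime orders. If $\rho$ were irreducible, then $3$ would divide $|B|$. By Lemma~\ref{le:coprime}, there would be an element of order $3|A|$. Then $|A|\leq2$ and $G$ would be abelian, a contradiction.

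So $G=\ZZ_d$, and we may assume that it fixes the origin. The rings $\ZZ[\ze_d]$ above are principal ideal domains, so there is exactly one homeomorphism class for each $d$. For $d=2$, the two orientations are interchanged by $N$. For $d=3,4,6$, the signatures up to conjugation are $(3,0)$ and $(2,1)$, and only the first is rigid. In the other cases, $\mathcal J$ consists of the eight CM types. The group $N$ acts on them through the cyclic Galois group of order six, with orbits of lengths two and six.
\end{proof}

We recall what we need from \cite[Theorems~1.1, 1.2 and Tables~1, 2]{GK25}, which incorporate \cite{GK22}. For rigid three-dimensional quotients by good actions with canonical singularities, the non-cyclic groups are $\ZZ_3^2$, $\ZZ_3^3$, $\He(3)$ and $\ZZ_9\rtimes\ZZ_3$. They give $11,3,2,1$ biholomorphism classes and $6,2,2,1$ homeomorphism classes, respectively. For exactly two of these varieties, called $Y_7$ and $Y_8$ there, the real representation $V$ has a repeated constituent. Both have group $\ZZ_3^2$, and neither is homeomorphic to another variety of the list.

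\begin{prop}\label{prop:3groups}
The non-cyclic $3$-groups contribute the four middle rows of the table in Theorem~\ref{theo:dim3}.
\end{prop}

\begin{proof}
The non-trivial stabilizers are cyclic of order $3$ or $9$. A singular element $g$ of order $9$ acts irreducibly on $\Lam\otimes\QQ$, so $C_G(g)=\gen g$. As $G$ is a $3$-group different from $\gen g$, the normalizer of $\gen g$ is larger, and $g$ is conjugate to $g^4$. So the singularities have type $\frac13(1,1,1)$, $\frac13(1,1,2)$ or $\frac19(1,4,7)$, and these are canonical.

Since $|G|$ is odd and $V^G=0$, no constituent of $\rho$ is self-conjugate. Conjugating the complex structure on suitable summands therefore produces a rigid quotient. Hence all homeomorphism classes and all rigid families appear in the list just recalled.

Non-rigid structures require a repeated real constituent, so they exist only on $Y_7$ and $Y_8$. There, $\mathcal J$ has two components of positive dimension. They differ by the orientation of the isotypic summand of real dimension two. Each of $Y_7$, $Y_8$ is the only rigid variety in its homeomorphism class, so it is biholomorphic to its complex conjugate. The resulting element of $N$ interchanges the two components. This gives two further families.
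\end{proof}

\subsection{The Linear Parts of the $2$-Groups}

Let $G$ be a non-cyclic $2$-group. We name its elements by their linear parts. It contains $z=-\id$, and goodness means that all other involutions are free. An element $g$ is free if and only if it induces a non-zero translation on $T/(\rho(g)-\id)T$.

Let $s_j$ change the sign of the $j$-th coordinate, and put
\[
\Delta=\gen{s_1,s_2,s_3},\qquad\gamma(x_1,x_2,x_3)=(ix_1,-x_3,x_2).
\]

\begin{lemma}\label{le:linear}
In suitable coordinates, $\rho(G)$ is one of the following groups:
\[
\begin{array}{llll}
\mathrm{(I)}&\gen{z,s_1}\simeq\ZZ_2^2,&\mathrm{(IV)}&\Delta\simeq\ZZ_2^3,\\
\mathrm{(II)}&\gen{\diag(i,i,\pm i),s_1}\simeq\ZZ_2\times\ZZ_4,\quad&\mathrm{(V)}&\gen{i\cdot\id,\Delta}\simeq\ZZ_2^2\times\ZZ_4,\\
\mathrm{(III)}&\gen{z,\diag(1,-1,i)}\simeq\ZZ_2\times\ZZ_4,&\mathrm{(VI)}&\gen{\gamma,\Delta}\simeq\ZZ_2^2\rtimes\ZZ_4 .
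\end{array}
\]
\end{lemma}

\begin{proof}
Let $h\neq1$ be a power of $g^2$ with $V^h\neq0$. Then $g$ is not a scalar on $V^h$. Otherwise $g$ or $zg$ would have a fixed point on $T/(\rho(h)-\id)T$, and $h$ would not be free.

An element of order $8$ has exactly two eigenvalues of order $8$, so it is excluded by taking $h=g^4$. Thus $G$ has exponent at most four. Taking $h=g^2$, we see that an element of order four has $g^2=z$ or eigenvalues $1,-1,\pm i$. In particular, every non-trivial square has determinant $-1$.

Let $G$ be abelian, hence diagonal. The squares form a group of order at most two. If it is trivial, we get (I) or (IV). If it is $\gen z$, we get (II) or (V). Otherwise, we may assume that $g=\diag(1,-1,i)\in G$. The restriction on eigenvalues, applied to $g(G\cap\Delta)$, gives $G\cap\Delta=\gen{z,s_3}$. This is (III).

If $G$ is not abelian, then $\rho=\chi\oplus\sigma$ with $\sigma$ irreducible and monomial of degree two. The square of an antidiagonal matrix is minus its determinant, and these matrices generate $\sigma(G)$. Hence $\det\sigma=\pm1$. A non-trivial commutator has the form $\diag(1,\lambda,\lambda^{-1})$, so it equals $s_2s_3$.

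Suppose that $\chi^2=1$. Taking an origin fixed by $z$, the group $G$ acts on the curve $T/(s_2s_3-\id)T$ by maps $x\mapsto\pm x+e$ with $2e=0$. These maps commute, so $s_2s_3$ is not free. Therefore $\chi$ has order four.

By the restrictions on eigenvalues and on $\det\sigma$, the subgroup $\ker\chi^2$ of index two has exponent two. It contains $z$ and $s_2s_3$ and is not central, so it equals $\Delta$ in suitable coordinates. An element outside $\Delta$ interchanges the last two axes. After multiplying it by an element of $\Delta$ and rescaling a coordinate, it becomes $\gamma$.
\end{proof}

The six cases are topologically distinct, since $z$ is a square in (II) but not in (III). In each case, we reduce the action to normal forms which are pairwise inequivalent under real affine maps. The identifications used in the reductions preserve the orientations and signatures of Remark~\ref{rem:families}. Consequently, \emph{each normal form gives exactly one family, except in \textup{(II)}, where it gives one for each sign}. The rigid families are those of (V) and those of (II) with the sign $+$.

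\subsection{The Cases $\ZZ_2^2$ and $\ZZ_2\times\ZZ_4$}

\begin{prop}\label{prop:I-II}
Each of the cases \textup{(I)} and \textup{(II)} has two normal forms.
\end{prop}

\begin{proof}
The eigenspaces of $s_1$ define a curve $T_1$ and a surface $B$ in $T$, and $T=(T_1\times B)/K$. The group $K$ is the graph of an isomorphism between subgroups $K_1\subset T_1[2]$ and $K_B\subset B[2]$. Choose an origin fixed by $z$ and write $\tau(s_1)=(a,b)$. The relations of $\gen{z,s_1}$ say that $2a=2b=0$. The involutions $s_1$ and $zs_1$ are free if and only if $b\notin K_B$ and $a\notin K_1$. Hence $|K|\leq2$.

In case (I), each value of $|K|$ gives one normal form, because $\SL(m,\ZZ)$ maps onto $\GL(m,\FF_2)$.

In case (II), we let $g=\diag(i,i,\pm i)$ fix the origin and regard the lattices of $T_1$ and $B$ as free $\ZZ[i]$-modules via $g$. The remaining relation is $(1+i)(a,b)\in K$. If $K=0$, then $a$ and $b$ have annihilator $(1+i)$. If $|K|=2$, then $K_1=T_1[1+i]$. So $(1+i)(a,b)$ generates $K$, and $a$ and $b$ have annihilator $(2)$. As $\GL(m,\ZZ[i])$ is transitive on the points with a given annihilator, we again get one normal form for each value of $|K|$.
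\end{proof}

\begin{prop}\label{prop:III}
Case \textup{(III)} has six normal forms.
\end{prop}

\begin{proof}
Let $g=\diag(1,-1,i)$, $M=\Lam\cap\ker(g^2-1)$ and $M_\pm=\Lam\cap\ker(g\mp1)$. Then $\Lam/M\simeq\ZZ[i]$. Choose an origin fixed by $z$, so that $\tau(g)=f/2$ with $f\in\Lam$.

The involution $zg^2$ is free if and only if the image of $f$ in $\ZZ[i]$ is prime to $1+i$. Changing $f$ modulo $2\Lam$, we may then assume that this image is a unit. Thus
\[
\Lam=M\oplus\ZZ f\oplus\ZZ gf,\qquad g^2f=m-f\quad\text{with }m\in M,
\]
and the action is determined by the $\gen g$-module $M$ and the vector $m$.

Put $m_\pm=(m\pm gm)/2$. The map $\Phi(g)^4$ is the translation by $m_+$, so we need $m_\pm\in M_\pm$. The involution $g^2$ has translation part $(1+g)f/2$. Applying $1+g^2$, we see that it is free if and only if
\[
m_+\notin(1+g^2)\Lam=2M+\ZZ m .
\]
This says that both classes $\bar m_\pm\in M_\pm/2M_\pm\simeq\FF_2^2$ are non-zero.

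Only these two classes matter. Indeed, changing $f$ by $2M_\pm$ changes $m_\pm$ by $4M_\pm$. The principal congruence subgroup of level two in $\SL(M_\pm)$ preserves $M$, and it is transitive on the lifts of $\bar m_\pm$ modulo $4$.

The module $M$ is described by the subspace $2M/(2M_+\oplus2M_-)$ of $\FF_2^2\oplus\FF_2^2$. This is the graph of an isomorphism $\theta\colon N_+\to N_-$ between subspaces of some dimension $e$. Replacing $g$ by $zg^{-1}$ interchanges the two signs. Up to this and $\SL(M_+)\times\SL(M_-)$, the possibilities are:
\begin{itemize}
\item $e=0$;
\item $e=1$, and $\bar m_\pm\in N_\pm$ holds for no sign, one sign or both signs;
\item $e=2$, and $\theta(\bar m_+)$ is equal to or different from $\bar m_-$.
\end{itemize}
These six are inequivalent. The class of $m$ in $M/2M$ does not depend on the generator $f$ of $\Lam/M$ or on the element $g$ of order four. Moreover, $\bar m_\pm\in N_\pm$ means $m\in M_\mp+2M$, and $\theta(\bar m_+)=\bar m_-$ means $m\in2M$.
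\end{proof}

\subsection{The Groups Containing $\ZZ_2^3$}

Now $\Delta\leq G$. The coordinate axes define elliptic curves $T_j\subset T$, and $T=(T_1\times T_2\times T_3)/K$ with $K\cap T_j=0$. Since $K$ is $\Delta$-invariant, it consists of $2$-torsion points. Let $K_j$ and $K_{lm}$ be its projections to $T_j$ and $T_l\times T_m$, where $\{j,l,m\}=\{1,2,3\}$. A map with translation part $(x_1,x_2,x_3)$ and linear part $s_j$ is free if and only if $(x_l,x_m)\notin K_{lm}$. With linear part $-s_j$, it is free if and only if $x_j\notin K_j$.

\begin{prop}\label{prop:IV}
Each $K_j$ has order at most two. Writing $u$ for its non-zero element, $K$ is, up to permutation, one of
\[
0,\qquad\gen{(u,u,0)},\qquad\gen{(u,u,u)},\qquad K_{\mathrm{ev}}:=\gen{(u,u,0),(0,u,u)} .
\]
In case \textup{(IV)}, these kernels give $5$, $5$, $2$ and $2$ normal forms.
\end{prop}

\begin{proof}
Write $\tau(s_j)=(a_{j1},a_{j2},a_{j3})$. Moving the origin changes the diagonal entries arbitrarily and leaves the others alone. We therefore keep only the off-diagonal entries, where row $j$ is taken modulo $K_{lm}$. The relations of $\Delta$ are
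\[
(0,2a_{12},2a_{13})\in K,\qquad(2a_{21},2a_{12},0)\in K,
\]
and their images under permutations of the indices. Adding these two vectors and $(2a_{31},0,2a_{13})$ gives $2a_{21}=2a_{31}$. So $b_l:=2a_{jl}$ does not depend on $j\neq l$, and the relations reduce to $(b_1,b_2,0),(0,b_2,b_3)\in K$. The action is good if and only if
\begin{itemize}
\item[(R)] no row is zero, and
\item[(C)] for each $l$, the sum of the two entries in column $l$ is not in $K_l$.
\end{itemize}
These sums are $2$-torsion points, so $|K_l|\leq2$. This gives the four kernels. The $b_l$ vanish, except possibly for $K=K_{\mathrm{ev}}$, where they can all equal $u$. Any affine equivalence permutes the curves $T_j$. So it remains to count the matrices up to permutations and automorphisms of the real tori $T_j$.

Suppose that $K_l\neq0$ and $b_l=0$. Then (C) says that exactly one entry of column $l$ lies outside $K_l$. Call this entry \emph{large}. A transvection of $T_l$ adds $u$ to it and changes nothing else.

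\emph{$K=0$.} A column consists of two distinct $2$-torsion points, and up to automorphisms it is determined by the position of its zeros. Each row and each column has at most one zero. Draw an arrow $j\to l$ if $a_{jl}=0$. There are five possible graphs: no arrow, one arrow, a path of length two, a $2$-cycle and a $3$-cycle.

\emph{$K=\gen{(u,u,u)}$.} In a row with exactly one large entry, the other entry can be made zero. A row without large entries is $(u,0)$ modulo $(u,u)$. So the only invariant is the map sending a column to the row of its large entry. Up to relabeling, there are two self-maps of $\{1,2,3\}$ without fixed points.

\emph{$K=\gen{(u,u,0)}$.} In the same way, the first two columns are determined by the positions of their large entries, and the third by its zeros. If row~$3$ has two large entries, then (R) forces $a_{13},a_{23}\neq0$, which gives one form. If it has one, then a prescribed entry of column~$3$ is non-zero and the other may vanish or not, which gives two forms. If it has none, then column~$3$ has one zero or none, which gives two forms up to interchanging $T_1$ and $T_2$.

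\emph{$K=K_{\mathrm{ev}}$.} Every entry matters only modulo $u$. If the $b_l$ vanish, each row has a large entry. These entries form a $3$-cycle, which gives one form. If $b_l=u$, then (R) is automatic, and (C) says that each column consists of the two solutions of $2a=u$ modulo $u$. These are interchanged by an element of $\SL(2,\ZZ)$ which is trivial on $T_l[2]$. This gives one more form.
\end{proof}

On the curve $\CC/\ZZ[i]$, we put $u=(1+i)/2$ and $v=1/2$. The only non-zero point fixed by $i$ is $u$, so this agrees with the notation above. Note that $iv=v+u$.

\begin{prop}\label{prop:V}
Case \textup{(V)} has three normal forms. In each of them $T_j=\CC/\ZZ[i]$ and $\tau(i\cdot\id)=0$, and $(K,\tau(s_1),\tau(s_2))$ is one of
\begin{gather*}
\bigl(0,\ (u,u,0),\ (0,u,u)\bigr),\qquad\bigl(\gen{(u,u,0)},\ (v,v,0),\ (v+u,v,u)\bigr),\\
\bigl(K_{\mathrm{ev}},\ (v,v,0),\ (0,v,v)\bigr).
\end{gather*}
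\end{prop}

\begin{proof}
Choose an origin fixed by $i\cdot\id$ and put $\tau_j=\tau(s_j)$. The relations say that $\kappa_j:=(1+i)\tau_j\in K$ and $\tau_1+\tau_2+\tau_3\in K$. In particular, all coordinates of $\tau_j$ are $2$-torsion points, and $\kappa_1+\kappa_2+\kappa_3=0$. Freeness of $-s_j$ means $\tau_{jj}\notin K_j$. If $K_j\neq0$, this says that the $j$-th coordinate of $\kappa_j$ is $u$, which excludes $K=\gen{(u,u,u)}$. If $K_j=0$, it says that $\tau_{jj}=u$.

For $K=0$, each column of $(\tau_{jl})$ has exactly one non-zero off-diagonal entry. By (R), these entries form a $3$-cycle.

For $K=\gen{(u,u,0)}$, we get $\kappa_1=\kappa_2\neq0$ and $\kappa_3=0$. By (R), $\tau_3=(u,0,u)$ modulo $K$. Interchanging $T_1$ and $T_2$ if necessary, we have $\tau_{13}=0$. Multiplying coordinates by $i$, we reach $\tau_1=(v,v,0)$.

For $K=K_{\mathrm{ev}}$, the $\kappa_j$ are the three non-zero elements of $K$. After a permutation, $\kappa_1=(u,u,0)$ and $\kappa_2=(0,u,u)$. This leaves two choices modulo $K$ for each of $\tau_1$ and $\tau_2$. They are interchanged independently by multiplying the first, respectively the third, coordinate by $i$.

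The three actions are good, and they are distinguished by $|K|$.
\end{proof}

\begin{prop}\label{prop:VI}
Case \textup{(VI)} has four normal forms.
\end{prop}

\begin{proof}
We have $T_1=\CC/\ZZ[i]$, and $\gamma$ identifies $T_2$ with $T_3$. The kernel is $\gamma$-invariant, so it is $0$, $\gen{(0,u,u)}$, $\gen{(u,u,u)}$ or $K_{\mathrm{ev}}$. The group $G$ is generated by $\gamma$ and $s_2$, with relations
\[
\gamma^4=s_2^2=[\gamma^2,s_2]=[s_2,\gamma s_2\gamma^{-1}]=1 .
\]
Let $\tau(\gamma)=0$ and $\tau(s_2)=(a,b,c)$. The relations become $2b=0$ and $(2a,0,2c),(0,2c,2c)\in K$. Up to conjugacy, the involutions other than $z$ are $\pm s_2$ and $\pm s_1$, and $\tau(\pm s_1)=((1+i)a,b+c,b+c)$. So the action is good if and only if
\[
(a,c)\notin K_{13},\qquad b\notin K_2,\qquad(1+i)a\notin K_1,\qquad(b+c,b+c)\notin K_{23}.
\]
We may multiply the first coordinate by $i$, and apply an element of $\SL(2,\ZZ)$ simultaneously to $T_2$ and $T_3$.

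Suppose that $2a=0$. Then $2c=0$ and $(1+i)a\in\gen u$. Hence $K_1=0$, and we may take $a=v$. If $K=0$, then $b\neq0$, and either $c=0$ or $b,c$ is a basis of $T_2[2]$. These two forms are inequivalent, because their restrictions to $\Delta$ have different graphs in the proof of Proposition~\ref{prop:IV}. If $K=\gen{(0,u,u)}$, then $b,b+c\notin\gen u$. So we may take $c=0$ modulo $K$, which gives one form.

Suppose that $2a\neq0$. Then $K=K_{\mathrm{ev}}$ and $2a=u$, $2c=u$. Up to a unit, $a=(1+i)/4$. The group $\SL(2,\ZZ)$ is transitive on the pairs $(b,c)$ with $c$ of order four and $b\neq2c$ of order two. All four conditions hold, and we get the last form.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:groups}]
Clearly (b) implies (a), and (a) implies (c) by Propositions~\ref{prop:odd} and~\ref{prop:even}.

Assume (c). For $p$-groups and groups of Fermat type, Propositions~\ref{prop:pgroups} and~\ref{prop:Fermat} give a good action on an abelian variety $A$. For a Frobenius complement, take a representation which is free outside the origin. A multiple of the sum of its Galois conjugates has the same property and is defined over $\QQ$. Tensoring an invariant lattice with an elliptic curve, we again get a good action on an abelian variety $A$. In all cases, the diagonal action on $A^{|G|}$ is good and has trivial determinant.
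\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pi1}]
Let $\Gamma$ be the group of all lifts of elements of $G$ to $V$. By Armstrong's theorem \cite{Arm}, $\pi_1(X)$ is the quotient of $\Gamma$ by the subgroup generated by the elements with a fixed point. All lifts of a singular element have fixed points, so this subgroup contains $\Lam$. Hence
\[
\pi_1(X)\simeq G/G_{\mathrm{sing}},
\]
where $G_{\mathrm{sing}}$ is generated by the singular elements. This quotient is trivial if $G$ is spherical. It is also trivial in the situation of Proposition~\ref{prop:even}, where $G$ is generated by $S$ and the conjugates of $w$. Together with Proposition~\ref{prop:odd}, this proves the first assertion.

Given a $p$-group $P$, apply Proposition~\ref{prop:pgroups} to $G=P\times\gen c$. All $p$-th powers lie in $P$, so the singular elements are exactly the generators of $\gen c$. Passing to a power of the abelian variety does not change this and makes the action volume preserving. The quotient has fundamental group $P$.

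Now consider a volume preserving action of a $p$-group with $G\neq G_{\mathrm{sing}}$. Choose a singular element $x$ of order $p$ and an element $g\notin G_{\mathrm{sing}}$. Then $(p-1)\mid 2n$, and all $p$ elements of $g\gen x$ have eigenvalue $1$. If $p=2$, then $-\id\in\SL(n,\CC)$, so $n$ is even. Also $n\neq2$, since a non-trivial element of finite order in $\SL(2,\CC)$ does not have eigenvalue $1$.

Let $p$ be odd, and suppose that $2n<p(p-1)$. A non-trivial irreducible character of $G$ has at least $p-1$ Galois conjugates, and a linear character of order at least $p^2$ has at least $p(p-1)$. So every irreducible summand of $\Lam\otimes\QQ$ factors through a group of order $p$, which is generated by the image of $x$. On each summand, exactly one element of $g\gen x$ has eigenvalue $1$. There are fewer than $p$ summands, a contradiction.

Conversely, let $p$ be odd and $2n=m(p-1)$ with $m\geq p$. For $0<j<p$, put $A_j=B_p$ and $\alpha_j=\ze$. Put $A_0=B_p^{m-p+1}$ and $\alpha_0=\diag(\ze^{e_1},\dots,\ze^{e_{m-p+1}})$, where the $e_l$ are non-zero residues modulo $p$ with sum $1$. All $\alpha_j$ have the same determinant $\delta$. Choose a non-zero fixed point $a_j$ of each $\alpha_j$, and let $\ZZ_p^2=\gen{c,y}$ act on $\prod A_j$ by
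\[
c\bigl((x_j)_j\bigr)=(\alpha_jx_j)_j,\qquad y\bigl((x_j)_j\bigr)=(\alpha_j^{\,j}x_j+a_j)_j .
\]
The linear part is faithful and $c$ is singular. The element $yc^{-j}$ is a non-zero translation on $A_j$, so it is free. The determinants of $c$ and $y$ are $\delta^p=1$ and $\delta^{p(p-1)/2}=1$. Hence the action is good and volume preserving, and $\pi_1(X)\simeq\ZZ_p$. For $p=2$, the same formulas work with $\alpha_j=-\id$ and abelian varieties $A_0,A_1$ of dimensions $n-2$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dim3}]
By Proposition~\ref{prop:cyclic}, there are three kinds of groups. The cyclic groups give $8$ homeomorphism classes and $15$ families, of which $11$ are rigid. By Proposition~\ref{prop:3groups}, the non-cyclic $3$-groups give $11$ classes and $19$ families, of which $17$ are rigid. By Lemma~\ref{le:linear} and Propositions~\ref{prop:I-II}--\ref{prop:VI}, the non-cyclic $2$-groups give $2+2+6+14+3+4=31$ classes. These form $33$ families, because each class in (II) carries two, and $5$ of the families are rigid. The totals are $50$, $67$ and $33$.
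\end{proof}

\end{document}
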